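\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ot}{\mathbin{\widehat{\otimes}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Exact R-matrices for M2-M5 Intersections\\ in 5d Chern-Simons Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the R-matrix of a line operator crossing a surface operator in 5d non-commutative $GL(K)$ Chern-Simons theory, to all orders in the coupling and in the non-commutativity. We solve the gauge-invariance constraints at the intersection for an arbitrary line operator and any number of M5-branes, and prove that the solution is unique up to operators that commute with the couplings of the line. The solution is a universal element, given in closed form by Dunkl operators dressed with currents. For a single M2-brane it is the Miura operator, which therefore admits no corrections other than an overall scalar. We also obtain exact R-matrices for Wilson lines in symmetric and antisymmetric representations, extend the result to the matrix-extended $W_\infty$-algebra, and prove the fusion relations and the Yang-Baxter equation for one line and two surface operators.
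\end{abstract}

\section{Introduction}

Twisted M-theory on a Taub-NUT space with an $A_{K-1}$ singularity reduces, as Costello showed \cite{C1}, to a $GL(K)$ gauge theory on $\mathbb{R}\times\C_w\times\C_z$ with action
\begin{equation}
S=-\frac{1}{4\pi\hbar}\int dw\wedge dz\wedge \operatorname{Tr}\Big(A*dA+\frac23A*A*A\Big).
\end{equation}
Here $*$ is the Moyal product with parameter $\eps$, and $(\hbar,\eps)$ are the $\Omega$-deformation parameters $(\eps_1,\eps_2)$. M2-branes appear as line operators along $\mathbb{R}$, whose couplings obey the relations of a deformed double current algebra \cite{C2}. M5-branes appear as surface operators along $\C_w$, and carry a matrix-extended $W$-algebra.

Gaiotto and Rap\v{c}\'ak proposed that the crossing of these operators is a Miura operator \cite{GR}. Ashwinkumar \cite{Ash} tested this in the nonabelian theory. For a line at distance $u$ from the surface along $\C_z$, the exchange of one gauge boson gives
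\begin{equation}\label{tree}
1-\frac{\hbar}{u}\,\mathcal{J}_a(w)\,T^a+O(\hbar^2),
\end{equation}
where $\mathcal{J}$ is the current on the surface. Multiplying by the transverse distance, and then quantizing that distance to $\eps\partial_w$, produces the Miura operator. Three points were left open in \cite{Ash}. The absence of corrections at higher orders in $\hbar$ and $\eps$ was stated as an expectation. The multiplying factor was chosen by an M-theory argument. Finally, the Yang-Baxter equation was deduced from a universal R-matrix that was not constructed.

In 4d Chern-Simons theory a first-order computation is enough, because a uniqueness theorem of Drinfeld fixes the remaining orders \cite{CWY}. To our knowledge there has been no such theorem for the M2-M5 intersection. Ishtiaque, Jeong and Zhou computed the intersection to low orders for $K=1$ \cite{IJZ}. Gaiotto, Rap\v{c}\'ak and Zhou proved for all $K$ that products of Miura operators are gauge invariant \cite{GRZ}, which supplies a solution for particular line operators. Tamagni described the intersection in a semiclassical limit, as a function on instanton moduli space \cite{Tam}. Bao and Zhou recently computed the crossing of two M5-branes at leading order, and noted that they know of no rigidity theorem for the affine Yangian or its relatives that would fix higher orders \cite{BZ}. R-matrices are available in the multiplicative version of the abelian theory \cite{HJ} and for category $\mathcal{O}$ of the affine Yangian \cite{AGW}, but these concern different algebras or representations.

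In this work we settle the three points above. We construct a universal solution $\cR(u)$ of the gauge-invariance constraints, valid for every line operator, and prove that it is essentially the only one. For one M5-brane it is the series $1+O(u^{-1})$ determined by
\begin{equation}\label{introode}
\partial_u\cR=\cR\;\T\Big(\frac{1}{u+z+J^-(w)}-\frac1u\Big).
\end{equation}
Here $J^-$ is the creation part of $J=-\hbar\mathcal{J}$, and $\T(\xi)$ is the operator on the line that couples to the gauge mode $\xi$. The result holds for all values of $\hbar$ and $\eps$, including $\eps=0$ and the critical level.

We do not evaluate higher-loop integrals. Our physical input is the one used in \cite{GR,Ash,GRZ}, namely that the renormalized correlation function obeys the gauge-invariance constraint defined by the mixed coproduct. Everything after that is algebraic.

The paper is arranged as follows. Section \ref{sec2} states the constraints, solves them, and specializes the solution to M2-branes and to Wilson lines. Section \ref{sec3} treats fusion, the $W_\infty$-algebra and the Yang-Baxter equation. The longer computations are in three appendices.

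\section{M2-M5 Intersections}\label{sec2}

We work over $\Bbbk=\C[\hbar,\eps]$, with fraction field $F$, and set $\kappa=\eps+K\hbar$. A dot denotes a derivative in $w$. Repeated matrix indices $p,q,r$ are summed.

\subsection{M2-branes and General Line Operators}

A stack of $n$ M2-branes is described by functions of distinct points $w_1,\dots,w_n$ with values in $(\C^K)^{\otimes n}$. We write $X_i$ for a matrix $X$ acting on the $i$-th factor. Let $s_{ij}$ exchange $w_i$ and $w_j$, let $P_{ij}=(E_{pq})_i(E_{qp})_j$ exchange the two factors, and put $\sigma_{ij}=s_{ij}P_{ij}$. The $\sigma_{ij}$ generate an action of $S_n$, and $e$ denotes the projector onto invariant functions. The transverse coordinates are the commuting Dunkl operators
\begin{equation}\label{dunkl}
z_i=\eps\partial_i+\hbar\sum_{j\neq i}\frac{1}{w_{ij}}s_{ij},\qquad
[z_i,w_j]=\hbar s_{ij}\ \ (i\neq j),\qquad [z_i,w_i]=\eps-\hbar\sum_{j\ne i}s_{ij},
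\end{equation}
where $w_{ij}=w_i-w_j$.

For a word $\xi$ in $w$, $z$ and matrices, we put $\T(\xi)=\sum_i\xi_i$. For a word without matrices we also put $\st(\xi)=\eps^{-1}\T(\xi)$. On invariant functions these are elements of the algebra $\cD_n$ of $S_n$-invariant matrix differential operators with poles on the diagonals. In particular,
\begin{equation}\label{calogero}
\st(z)=\sum_i\partial_i,\qquad \st(z^2)=\eps\sum_i\partial_i^2-2\sum_{i<j}\nu_{ij},\qquad
\nu_{ij}=\frac{\hbar\,(P_{ij}+\hbar/\eps)}{w_{ij}^2}.
\end{equation}
We regard these operators as sequences indexed by $n$. Let $\A\subset\prod_n\cD_n$ be the $\Bbbk$-algebra generated by
\begin{equation}\label{gens}
\T(f),\quad f\in\gl_K[w],\qquad\quad \st(\phi),\quad\phi\in\C[w],\qquad\quad \st(z^2),
\end{equation}
and let $\rho_n:\A\to\cD_n$ be the projections. This is the deformed double current algebra of \cite{GRZ}, where it is defined by generators and relations and the $\rho_n$ are shown to be jointly faithful.

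A \emph{line operator} is a $\Bbbk$-algebra $B$ together with a homomorphism $\rho:\A\to B$ \cite{C2,GR}. The parameters $\hbar$ and $\eps$ may act in $B$ as formal variables or as numbers. We write $B^{\A}$ for the commutant of $\rho(\A)$ in $B$.

\subsection{M5-branes and Gauge Invariance}

One M5-brane carries a matrix current $J(w)=\sum_mJ[m]\,w^{-m-1}$ with
\begin{equation}\label{KM}
\big[J_i[m],J_j[l]\big]=-\hbar\big[P_{ij},J_j[m+l]\big]+\hbar\, m\,\delta_{m+l,0}\,(\eps P_{ij}+\hbar),\qquad i\neq j .
\end{equation}
Thus $\mathcal{J}=-J/\hbar$ is the $\widehat{\gl}_K$ current of level $\eps/\hbar$ used in matrix Miura operators \cite{EP,GRZ}. We write $J^-$ and $J^+$ for the parts with $m<0$ and $m\ge0$. The vacuum module $\cV$ is graded by conformal weight, and its translation operator $D$ satisfies $[D,J]=\dot J$. We use $\langle0|$ for the projection to weight zero.

For $N$ M5-branes we take $\cV_N=\cV^{\otimes N}$, with currents $J^{(a)}$, and define
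\begin{equation}\label{miura}
L=L^{(1)}\cdots L^{(N)}=\sum_{k=0}^NU_k\,(\eps\partial)^{N-k},\qquad L^{(a)}=\eps\partial+J^{(a)},\qquad U=U_1=\sum_aJ^{(a)} .
\end{equation}
We write $L(u)$ for the same operator with $\eps\partial$ replaced by $u+\eps\partial$.

Gauge transformations that depend only on $w$ act on the surface through
\begin{equation}
\sq(f)=\frac1\hbar\Res\tr(fU)-\frac1\kappa\Res\,(\tr f\,\tr U),\qquad \sj(\phi)=\frac{1}{\hbar\kappa}\Res\,(\phi\tr U).
\end{equation}
By \eqref{KM},
\begin{equation}\label{qJ}
[\sq(f),J^{(a)}]=\eps\dot f+[J^{(a)},f],\qquad [\sj(\phi),J^{(a)}]=\dot\phi .
\end{equation}
The transformation $z^2$ acts through
\begin{equation}\label{hdef}
\sh=\sum_a\Big(\frac{C^{(a)}_{(0)}}{3\hbar\kappa}-Q^{aa}\Big)-2\sum_{a>b}Q^{ab},\qquad
Q^{ab}=\sum_{m\ge1}m\,J^{(a)}_{pq}[-m-1]\;\sq^{(b)}(E_{pq}w^{m-1}).
\end{equation}
Here $C_{(0)}$ is the residue of the field of the state $C=\tr(J[-1]^3)\vac$, and $\sq^{(b)}$ is built from $J^{(b)}$ alone. The operator $\sh$ raises the weight by two. For polynomial $f$ and $\phi$, all of $\sq(f)$, $\sj(\phi)$ and $\sh$ annihilate the vacuum. The denominators are only apparent: by \eqref{qJ} and \eqref{hJ} below, these operators act on $\cV_N$ with coefficients in $\Bbbk$.

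The correlation function of the two defects is a local operator on both of them. It is therefore an element of $B\ot\cV_N$, where the hat means that infinite sums over the weight are allowed. Perturbation theory expands it in inverse powers of the separation $u$. Omitting the symbol $\rho$, gauge invariance of $O\in(B\ot\cV_N)((u^{-1}))$ is the set of constraints
\begin{gather}
[\T(f),O]+\sq(f)\,O=0,\qquad [\st(\phi),O]+\sj(\phi)\,O=0,\label{Wa}\\
[\st(z),O]=DO,\label{Wb}\\
[\st(z^2)+2u\,\st(z),O]-2\,\T(\dot U^-)\,O+\sh\,O=0,\label{Wc}
\end{gather}
where $\T(\dot U^-)=\sum_{m\ge1}m\,\T(E_{pq}w^{m-1})\,U_{pq}[-m-1]$.

These equations are $\Delta(g)\,O=O\,g$ for $g$ among the generators \eqref{gens} and $\st(z)=\frac12[\st(z^2),\st(w)]$. Here $\Delta$ is the mixed coproduct of \cite{GR,GRZ}, in conventions adapted to M2-branes transverse to the M5-branes. The line has been displaced by $z\to z+u$, and the resulting terms in $\st(1)$ drop out by \eqref{Wa}. The mixed term $\T(\dot U^-)$ is the one obtained from Feynman diagrams in \cite{OZ,Ash}. The constraints contain no derivative in $u$, so any dependence on $\log u$ can be included by adjoining it to $B$ as a central variable.

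\subsection{M2-M5 Intersection at All Orders}\label{main}

We dress each Dunkl operator with the creation part of the current, $Z_i=z_i+J_i^-(w_i)$, and define
\begin{equation}\label{Rdef}
\cR(u)=\sum_{k\ge0}\frac{1}{k!\,u^k}\sum_{\substack{i_1,\dots,i_k\\ \text{distinct}}}Z_{i_1}\cdots Z_{i_k}\vac,
\qquad \cR_N(u)=\cR^{(1)}(u)\cdots\cR^{(N)}(u).
\end{equation}
The factor $\cR^{(a)}$ is built from $J^{(a)}$, and the line operators are multiplied in the order shown. Our main result is the following.

\begin{theorem}
Let $K,N\geq1$.
\begin{enumerate}
\item[(i)] $\cR_N(u)$ belongs to $(\A\ot\cV_N)[[u^{-1}]]$, and for every $n$,
\begin{equation}\label{Rn}
\rho_n\big(\cR_N(u)\big)=u^{-nN}L_1(u)\cdots L_n(u)\vac ,
\end{equation}
where $L_i(u)$ acts on the $i$-th M2-brane.
\item[(ii)] For every line operator $(B,\rho)$, the solutions of \eqref{Wa}--\eqref{Wc} in $(B\ot\cV_N)((u^{-1}))$ are exactly
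\begin{equation}
O=\rho\big(\cR_N(u)\big)\,c(u),\qquad c(u)\in B^{\A}((u^{-1})).
\end{equation}
\end{enumerate}
\end{theorem}

Let us first prove (i). At a given order in $u^{-1}$ and a given weight, each component of $\cR$ is a finite combination of sums of words over distinct particles. Appendix \ref{appA} shows that every such sum lies in $\A$. Equation \eqref{Rn} for $N=1$ is proved in Appendix \ref{appC}. For general $N$ it follows by reordering the factors $u+L_i^{(a)}$. Two factors are exchanged only when both their labels differ, and such factors commute.

Next we show that $\cR_N$ is a solution. By Appendix \ref{appB}, the right-hand side of \eqref{Rn} satisfies \eqref{Wa}--\eqref{Wc} for each $n$. Every weight space of $\cV_N$ is a finite free $\Bbbk$-module, and the $\rho_n$ are jointly faithful. The constraints therefore hold in $\A$ itself, and so they hold after applying any $\rho$. They are preserved by right multiplication by $c(u)\in B^\A((u^{-1}))$.

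It remains to prove uniqueness. We turn the constraints into a recursion in the spectral parameter, in the spirit of the arguments for Yangians in \cite{GTLW,AGW}. Write $O=\sum_{k\ge k_0}O_ku^{-k}$. Substituting \eqref{Wb} into \eqref{Wc} gives
\begin{equation}\label{rec}
2D\,O_{k+1}=-\Theta\,O_k,\qquad \Theta O:=[\st(z^2),O]-2\,\T(\dot U^-)\,O+\sh\,O .
\end{equation}

The key point is that $D$ is injective on the part of $B\otimes\cV_N$ of positive weight, whatever the values of $\hbar$ and $\eps$. To see this, filter $\cV_N$ by the number of modes. The associated graded of $B\otimes\cV_N$ is the tensor product over $\C$ of $B$ with the polynomial ring in the $J^{(a)}_{pq}[-m]$. On that ring $D$ is the derivation $J[-m]\mapsto mJ[-m-1]$, whose kernel consists of the constants.

Now \eqref{rec} with $k=k_0-1$ reads $DO_{k_0}=0$. Hence $O_{k_0}=c_0\otimes\vac$ for some $c_0\in B$. By \eqref{Wa}, $c_0$ commutes with all $\T(f)$ and $\st(\phi)$. The operators $D$, $\T(\dot U^-)$ and $\sh$ raise the weight, so the vacuum component of \eqref{rec} with $k=k_0$ is $[\st(z^2),c_0]=0$. Thus $c_0$ commutes with all the generators \eqref{gens}, and $c_0\in B^\A$.

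Since $\cR_N=1+O(u^{-1})$, the difference $O-u^{-k_0}\rho(\cR_N)\,c_0$ is a solution that starts at order $u^{-k_0-1}$. Repeating the argument constructs $c(u)$ order by order. This proves (ii).

\medskip
The sum \eqref{Rdef} has a more compact form. We identify $\cV$ with the algebra generated by the creation modes, so that $\cR$ takes values in an algebra. By Appendix \ref{appC},
\[
\rho_n(\cR)=u^{-n}\,e\,(u+Z_1)\cdots(u+Z_n),
\]
and this product does not depend on the order of its factors. When the $u$-derivative falls on a factor, we may therefore take that factor to be the last one. This gives
\begin{equation}\label{ode}
\partial_u\cR=\cR\sum_{k\ge1}\frac{(-1)^k\,\mathsf{p}_k}{u^{k+1}},\qquad \mathsf{p}_k=\sum_iZ_i^k=\T\big((z+J^-)^k\big),
\end{equation}
which is \eqref{introode}. The first terms are
\begin{equation}\label{exp}
\cR=1+\frac{\T(z)+\T(J^-)}{u}+\frac{\mathsf{p}_1^2-\mathsf{p}_2}{2u^2}+O(u^{-3}).
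\end{equation}
The term $\T(J^-)/u$ is the one-boson exchange \eqref{tree}, Taylor expanded in $w$. For the next order, \eqref{dunkl} gives
\[
[z_i,J^-_i]=\eps\dot J_i^--\hbar\sum_{j\neq i}w_{ij}^{-1}\big(J^-_i(w_i)-J^-_i(w_j)\big)s_{ij},
\]
and replacing $s_{ij}$ by $P_{ij}$ we find
\begin{equation}
\mathsf{p}_2=\T\big(z^2+2J^-z+(J^-)^2+\kappa\dot J^-\big)-\hbar\sum_{l,m\ge0}\T\big(J[-l-m-2]\,E_{pq}w^l\big)\,\T(E_{qp}w^m).
\end{equation}
This is the complete order $u^{-2}$ term for any line operator in the nonabelian theory.

\subsection{Miura Operators from Single M2-branes and Wilson Lines}

For one M2-brane, $B$ is the algebra of matrix differential operators in $w$, with $\eps$ invertible. The image of $\rho_1$ contains $E_{pq}$, $w$ and $\partial$, so $B^\A$ consists of scalars. By the theorem, every gauge-invariant correlation function has the form
\begin{equation}\label{exactmiura}
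O=c(u)\,\big(u+\eps\partial+J^{(1)}\big)\cdots\big(u+\eps\partial+J^{(N)}\big)\vac
\end{equation}
with $c(u)$ a scalar series. All higher corrections in $\hbar$ and $\eps$ are therefore confined to $c(u)$, as was expected in \cite{Ash}.

The factor that was chosen by hand there is now determined. For $N=1$, with $z=\eps\partial$,
\[
\rho_1(\cR)=\Big(1+\frac zu\Big)\Big(1+\frac{1}{u+z}J\Big)\vac .
\]
The second factor is \eqref{tree}. The first is not a scalar, so it is forced by gauge invariance. In general the current-independent part is $\langle0|\cR_N=\prod_i(1+z_i/u)^N$. This is invertible, so a solution is determined by its vacuum component.

Wilson lines in higher representations arise at $\eps=\pm k\hbar\neq0$. At these values, the relations among $w_i,z_i,s_{ij}$ for $n=k$ are satisfied by
\begin{equation}
w_i\mapsto w,\qquad z_i\mapsto\pm\hbar\partial,\qquad s_{ij}\mapsto\pm1,
\end{equation}
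as one checks in \eqref{dunkl}. The Dunkl representation of the abstract Cherednik algebra is faithful, so this assignment defines a line operator. Under it, $e$ becomes the projector $e_\pm$ onto $\mathrm{Sym}^k\C^K$ or $\Lambda^k\C^K$, and $\T(f)$ becomes $f(w)$ acting in that representation. For $k\le K$ in the antisymmetric case the representation is nonzero, and $B^\A$ again consists of scalars. The exact R-matrix of this Wilson line with one M5-brane is
\begin{equation}\label{fused}
\rho(\cR)=u^{-k}\,e_\pm\big(u\pm\hbar\partial+J_1^-(w)\big)\cdots\big(u\pm\hbar\partial+J_k^-(w)\big)\vac .
\end{equation}

This formula admits an independent check. For $\Lambda^K\C^K$ we have $\eps=-K\hbar$, which is the critical level, and \eqref{fused} is proportional to the column determinant of $u-\hbar\partial+J^-$. Traceless $f$ act by zero on this line, so \eqref{Wa} says that $\mathfrak{sl}_K[w]$ annihilates the coefficients of the determinant. This is the known construction of Segal-Sugawara vectors \cite{CT,CM}.

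\section{Fusion and the Yang-Baxter Equation}\label{sec3}

We now prove that $\cR$ obeys the fusion relations and the Yang-Baxter equation that were expected of it in \cite{Ash}. In this section we extend scalars to $F$. We use the theorem of Arakawa and Molev \cite{AM} that the entries of $U_1,\dots,U_N$ freely generate a vertex subalgebra $\cW_N\subset\cV_N$. This means that the ordered monomials in their creation modes, applied to the vacuum, form a basis of $\cW_N$.

\subsection{Fusion of M2-branes}

The meromorphic coproduct $\Delta_\A(\tilde w):\A\to(\A\otimes\A)((\tilde w^{-1}))$ of \cite{GR,GRZ} can be described through the $\rho_n$. To obtain $(\rho_{n_1}\otimes\rho_{n_2})\Delta_\A(\tilde w)g$, one shifts the first $n_1$ coordinates in $\rho_{n_1+n_2}(g)$ by $\tilde w$ and expands at large $\tilde w$.

We apply this to \eqref{Rn}. By associativity of the OPE, the result is the vertex operator of the first $n_1$ factors, placed at $\tilde w$ and acting on the state created by the others. The maps $\rho_{n_1}\otimes\rho_{n_2}$ are jointly faithful, so
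\begin{equation}
\big(\Delta_\A(\tilde w)\otimes\mathrm{id}\big)\cR_N=Y\big((\cR_N)_{13},\tilde w\big)\,(\cR_N)_{23},
\end{equation}
where $Y$ is the state-operator map of $\cV_N$.

\subsection{Fusion of M5-branes and the $W_\infty$-algebra}

The right-hand side of \eqref{Rn} is built from the fields $U_k$. If $\lambda$ is a linear functional on a weight space of $\cV_N$ that vanishes on $\cW_N$, then every $\rho_n$ annihilates $\lambda(\cR_N)$, and so $\lambda(\cR_N)=0$. Hence $\cR_N\in(\A\ot\cW_N)[[u^{-1}]]$. The coproduct $\Delta_\cW:\cW_{N_1+N_2}\to\cW_{N_1}\otimes\cW_{N_2}$ is the inclusion given by factorizing $L$. The definition \eqref{Rdef} therefore becomes
\begin{equation}
(\mathrm{id}\otimes\Delta_\cW)\,\cR_{N_1+N_2}=(\cR_{N_1})_{12}\,(\cR_{N_2})_{13}.
\end{equation}

We can also continue in $N$. We need the following from \cite{GRZ}. There is a vertex algebra $\cW_\infty$ over $F[\mathsf{N}]$, freely generated by matrix fields $U_k$ of weight $k\ge1$. It has homomorphisms $\pi_N$ to $\cW_N$ that send $\mathsf{N}\mapsto N$ and $U_k\mapsto U_k$, with $U_k\mapsto0$ for $k>N$. The mixed coproduct is defined on $\cW_\infty$ and is compatible with the $\pi_N$. The constraints \eqref{Wa}--\eqref{Wc} thus make sense on $\cW_\infty$. We claim that part (ii) of the theorem holds there, with a universal solution $\cR_\infty$ such that $\pi_N\cR_\infty=\cR_N$.

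Filter $\cW_\infty$ by giving the modes of $U_k$ degree $k$. The associated graded is a polynomial ring, on which $D$ is a derivation of the same kind as before. So $D$ is injective in positive weight after any change of scalars, and the uniqueness proof applies. It also follows that $D$ has an $F[\mathsf{N}]$-linear left inverse $S$ in positive weight. We take $S$ to lower the weight by one and to vanish in weights zero and one.

Define $r_k(\mathsf{N})\in\A[\mathsf{N}]$ by the binomial series $\sum_kr_k(\mathsf{N})u^{-k}=(\langle0|\cR)^{\mathsf{N}}$, and set
\begin{equation}
\cR_\infty=\sum_{k\geq0}O_ku^{-k},\qquad O_0=\vac,\qquad O_{k+1}=r_{k+1}(\mathsf{N})\vac-\tfrac12S\,\Theta\,O_k .
\end{equation}
At $\mathsf{N}=N$, the map $\pi_N$ is an isomorphism in weights up to $N$. Comparing with \eqref{rec}, induction on $k$ shows that $\pi_NO_k$ agrees with the $k$-th coefficient of $\cR_N$ in weights up to $N-k$. Each component of each constraint is then a polynomial in $\mathsf{N}$ that vanishes at all large integers, so it vanishes identically. Finally, $\pi_N\cR_\infty$ and $\cR_N$ are solutions with the same vacuum component, so they are equal for every $N$.

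\subsection{The Yang-Baxter Equation}

Consider two M5-branes separated by $v$ along $\C_z$. The shift $J^{(1)}\to J^{(1)}+v$ preserves \eqref{KM}. The two orderings of the branes therefore give two vertex algebra homomorphisms $\varphi,\varphi':\cW_2\to\cV_2[v]$, with
\[
\varphi(L)=(v+L^{(1)})L^{(2)},\qquad\varphi'(L)=L^{(2)}(v+L^{(1)}).
\]
Both send $U_1-v$ to $J^{(1)}+J^{(2)}$, while
\begin{equation}
\varphi\Big(\frac{U_2}{v}\Big)=J^{(2)}+\frac{J^{(1)}J^{(2)}+\eps\dot J^{(2)}}{v},\qquad
\varphi'\Big(\frac{U_2}{v}\Big)=J^{(2)}+\frac{J^{(2)}J^{(1)}+\eps\dot J^{(1)}}{v}.
\end{equation}

The ordered monomials in the creation modes of $U_1-v$ and $U_2/v$ form a basis of $\cW_2[v^{\pm1}]$. Modulo $v^{-1}$, both maps send them to the ordered monomials in $J^{(1)}+J^{(2)}$ and $J^{(2)}$, which form a basis of $\cV_2$. The two images are therefore topological bases of $\cV_2[[v^{-1}]]$. It follows that there is a unique continuous $F[[v^{-1}]]$-linear operator $R(v)=1+O(v^{-1})$ on this space with
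\[
R(v)\,\varphi=\varphi' .
\]
It is a vertex algebra automorphism, because $\varphi$ and $\varphi'$ are homomorphisms and the monomials span a dense subspace. By homogeneity its coefficient of $v^{-k}$ raises the weight by $k$, so it acts on infinite sums over the weight.

By \eqref{Rn}, the images under $\rho_n$ of $\cR^{(1)}(u+v)\cR^{(2)}(u)$ and $\cR^{(2)}(u)\cR^{(1)}(u+v)$ are obtained by applying $\varphi$ and $\varphi'$ to the same state, namely $u^{-n}(u+v)^{-n}L_1(u)\cdots L_n(u)\vac$. Joint faithfulness gives
\begin{equation}\label{YBE}
R(v)\;\cR^{(1)}(u+v)\,\cR^{(2)}(u)=\cR^{(2)}(u)\,\cR^{(1)}(u+v),
\end{equation}
where both sides are expanded in $u^{-1}$. Since $R(v)$ is an automorphism, the corresponding vertex operators satisfy
\[
R\,\cR^{(1)}\cR^{(2)}=\cR^{(2)}\cR^{(1)}R .
\]
This is the Yang-Baxter equation proposed in \cite{Ash}, now for every $K$, for every line operator, and to all orders. The operator $R(v)$ is a nonabelian counterpart, on the plane, of the Maulik-Okounkov R-matrix \cite{MO,Pro}.

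\appendix

\section{Sums over Distinct Particles}\label{appA}

Let $m(i_1,\dots,i_k)$ be a word in the letters $w_i$, $z_i$ and $X_i$, with $i\in\{i_1,\dots,i_k\}$. We show that its sum over distinct $i_1,\dots,i_k$, restricted to invariant functions and regarded as a sequence in $n$, belongs to $\A$. Sums of this kind are used in \cite{EKR,Kal} to interpolate Cherednik algebras in the rank.

From \eqref{dunkl} we have $[\st(z^2),w_i]=2z_i$ and $[\st(z^2),z_i]=0$. Repeated commutators of $\st(z^2)$ with $\T(Xw^{l+m})$ therefore show that $\A$ contains $\T(X\,\mathrm{Sym}(z^lw^m))$, where Sym is the average over orderings.

Let $d$ be the number of letters $w$ and $z$ in the word. We use induction on $d$, and for fixed $d$ on $k$. Exchanging two adjacent letters $z$ and $w$ produces terms in which the pair is replaced by $\eps$ or by $\pm\hbar s_{ij}$, where $j$ may be summed over all particles other than $i$. Moving $s_{ij}$ to the right only relabels letters. There it acts on an invariant function and can be replaced by $(E_{pq})_i(E_{qp})_j$. The sum over $j$ splits according to whether $j$ is one of the existing indices or a new one. All the extra terms are thus sums over distinct particles of degree $d-2$.

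We may consequently assume that the word is a product of $k$ factors of the form $X\,\mathrm{Sym}(z^lw^m)$, one for each index. If the indices are summed without restriction, we get a product of $k$ elements of $\A$. The difference between the two sums consists of sums of degree $d$ with fewer than $k$ indices. This completes the induction.

\section{Gauge Invariance of Products of Miura Operators}\label{appB}

We verify that $L_1(u)\cdots L_n(u)\vac$ satisfies \eqref{Wa}--\eqref{Wc}. This result is due to \cite{GR} for $K=1$ and to \cite{GRZ} in general, and we include a derivation in our conventions. The product is taken in the region $|w_1|>\dots>|w_n|$. By locality, each of its weight components is the expansion of an element of $\cD_n$. Conjugation by $\exp(u\sum_iw_i/\eps)$ shifts every $z_i$ by $u$, so it is enough to treat $u=0$.

Equation \eqref{qJ} gives $[\sq(f),L]=[L,f]$ and $[\sj(\phi),L]=\eps^{-1}[L,\phi]$, and we also have $[D,L]=[\partial,L]$. These relations imply \eqref{Wa} and \eqref{Wb}. The rest of this appendix proves \eqref{Wc}.

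\paragraph{One M5-brane.} In components, \eqref{KM} reads
\[
[J_{pq}[m],J_{p'q'}[l]]=\hbar\big(\delta_{pq'}J_{p'q}-\delta_{qp'}J_{pq'}\big)[m+l]+\hbar m\,\delta_{m+l,0}\big(\eps\,\delta_{pq'}\delta_{qp'}+\hbar\,\delta_{pq}\delta_{p'q'}\big).
\]
Put $I=J[-1]$ and $\bar J=KJ-\tr J$, and let all expressions act on the vacuum. Commuting $J_{pq}[1]$ with the first, second and third factors of $C=\tr I^3$ gives, respectively,
\[
\hbar(\eps+2K\hbar)(I^2)_{pq}-\hbar^2\delta_{pq}\tr I^2,\qquad
\hbar\kappa\,I_{rq}I_{pr},\qquad
\hbar\eps\,(I^2)_{pq}+\hbar^2\delta_{pq}\tr I^2 .
\]
Commuting $J[2]$ with the same factors gives $-\hbar^3K\bar J[-1]$, $-\hbar^2\eps\bar J[-1]$ and $0$. Using $I_{rq}I_{pr}=(I^2)_{pq}+\hbar\bar J_{pq}[-2]$, we obtain
\[
J[0]C=0,\qquad J[1]C=\hbar\kappa\big(3I^2+\hbar\bar J[-2]\big),\qquad J[2]C=-\hbar^2\kappa\,\bar J[-1].
\]
Skew-symmetry of the vertex algebra then gives
\[
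C_{(0)}J_{pq}=D\,J_{pq}[1]C-\tfrac12D^2J_{pq}[2]C=3\hbar\kappa\big(J_{pr}[-2]J_{rq}[-1]+J_{rq}[-2]J_{pr}[-1]\big).
\]
In terms of fields, this is $[C_{(0)},J]=3\hbar\kappa\,(\Phi+\tilde\Phi)$, where
\[
\Phi_{pq}=\dot J^-_{pr}J_{rq}+J_{pr}\dot J^+_{rq},\qquad \tilde\Phi_{pq}=\dot J^-_{rq}J_{pr}+J_{rq}\dot J^+_{pr}.
\]

The operator $Q^{ab}$ can also be written as $\sum_{m\geq1}m\,\sq^{(a)}(E_{pq}w^{-m-1})J^{(b)}_{pq}[m-1]$, and \eqref{qJ} holds for Laurent polynomials $f$. Applying \eqref{qJ} to each of the two factors of $Q^{11}$ gives $[Q^{11},J]=\tilde\Phi-\Phi+\eps(\ddot J^--\ddot J^+)$. Hence, for $N=1$,
\begin{equation}\label{hJ}
[\sh,J]=2\Phi+\eps(\ddot J^+-\ddot J^-).
\end{equation}
Adding $[\eps\partial^2,J]=\eps\ddot J+2\eps\dot J\partial$, we arrive at
\begin{equation}\label{hL}
[\sh+\eps\partial^2,L]=2\big(\dot U^-L+L\,\dot U^+\big).
\end{equation}

\paragraph{Several M5-branes.} Apply \eqref{hL} to each factor of $L=L^{(1)}\cdots L^{(N)}$. Then move every $\dot J^{(a)-}$ to the far left and every $\dot J^{(a)+}$ to the far right. For $a>b$, \eqref{qJ} gives
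\[
[L^{(b)},\dot J^{(a)-}]=[Q^{ab},L^{(b)}],\qquad[\dot J^{(b)+},L^{(a)}]=[Q^{ab},L^{(a)}].
\]
The commutators produced by the reordering thus add up to $2\sum_{a>b}[Q^{ab},L]$. This is cancelled by the last term of \eqref{hdef}, so \eqref{hL} holds for every $N$.

\paragraph{Several M2-branes.} Equation \eqref{KM} and the Leibniz rule give, for $i\neq j$,
\[
[U_i[m],L_j]=\hbar\,[L_j,\,w_j^m(P_{ij}+\hbar/\eps)].
\]
Summing over modes and differentiating, we find for $i<j$
\[
[\dot U^+_i,L_j]=[\nu_{ij},L_j],\qquad [L_i,\dot U_j^-]=[\nu_{ij},L_i].
\]
Apply \eqref{hL} to each factor of $\Lambda=L_1\cdots L_n$, and move the currents outwards as before. The result is
\[
\Big[\sh+\eps\sum_i\partial_i^2,\Lambda\Big]=2\sum_i\big(\dot U_i^-\Lambda+\Lambda\,\dot U_i^+\big)+2\sum_{i<j}[\nu_{ij},\Lambda].
\]
Acting on the vacuum and using \eqref{calogero}, we obtain \eqref{Wc}.

\section{Evaluation of Products of Miura Operators}\label{appC}

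Here $N=1$. We prove that, on invariant functions,
\begin{equation}\label{key}
L_1\cdots L_n\vac=e\,Z_1\cdots Z_n\vac .
\end{equation}
Products of Miura operators were related to Calogero operators in \cite{Pro,GR,GRZ}, and we claim no novelty for the vacuum component of \eqref{key}. A semiclassical statement of a similar kind appears in \cite{Tam}. We show that both sides satisfy \eqref{Wa} and have the same vacuum component, and that this forces them to be equal.

\paragraph{Independence of the ordering.} Let $\delta=(J^-(w_i)-J^-(w_j))/w_{ij}$, and write $\delta_i,\delta_j$ for this matrix acting on the two factors. From \eqref{dunkl} and \eqref{KM},
\[
[z_i,J^-_j]+[J_i^-,z_j]=\hbar(\delta_j-\delta_i)s_{ij},\qquad[J_i^-,J_j^-]=\hbar(\delta_j-\delta_i)P_{ij}.
\]
The difference $\delta_j-\delta_i$ commutes with $s_{ij}$ and anticommutes with $P_{ij}$. Therefore
\[
[Z_i,Z_j]=\hbar\,(\sigma_{ij}-1)P_{ij}(\delta_j-\delta_i).
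\]
The permutation $\sigma_{ij}$ commutes with $Z_k$ for $k\ne i,j$, and $e\,\sigma_{ij}=e$. It follows that $\Pi_M=e\prod_{k\in M}Z_k$ does not depend on the order of the factors, for any set $M$ of particles. (The same mechanism is familiar for Manin matrices \cite{CM}.) In particular,
\[
\rho_n(\cR)=\sum_Mu^{-|M|}\Pi_M\vac=u^{-n}e\,(u+Z_1)\cdots(u+Z_n)\vac .
\]
Equation \eqref{Rn} for $N=1$ then follows from \eqref{key} by conjugating with $\exp(u\sum_iw_i/\eps)$.

\paragraph{Gauge invariance of the right-hand side.} Put $G=\T(f)+\sq(f)$. We must show that $e\,[G,Z_1\cdots Z_n]\vac=0$. The functions $f$ for which this holds form a Lie algebra. It is therefore enough to consider scalar polynomials, constant matrices $X$, and $f=Xw$, which together generate $\gl_K[w]$. In the first two cases $[G,Z_i]=0$.

For $f=Xw$, equations \eqref{dunkl} and \eqref{qJ} give
\[
[G,Z_i]=[J_i[0],X_i]+\hbar\sum_{j\ne i}(X_i-X_j)s_{ij}=\Omega_i+\hbar\sum_{j\neq i}(\sigma_{ij}-1)\mu_{ij},
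\]
where
\[
\mu_{ij}=[P_{ij},X_i]=P_{ij}(X_i-X_j)=-\mu_{ji},\qquad \Omega_i=\Big[J_i[0]+\hbar\sum_{j\ne i}P_{ij},\,X_i\Big].
\]
Write $\Pi_{\hat\imath}$ for $\Pi_M$ when $M$ contains every particle except $i$. By \eqref{KM}, $\Omega_i$ commutes with $Z_k$ for $k\ne i$. We move it to the right, where $J[0]$ annihilates the vacuum. The terms $\Omega_i$ then contribute
\[
\hbar\sum_i\sum_{j\neq i}\Pi_{\hat\imath}\,\mu_{ij}\vac=\hbar\sum_{j<i}(\Pi_{\hat\imath}-\Pi_{\hat\jmath})\,\mu_{ij}\vac .
\]
In the remaining terms, $\sigma_{ij}-1$ stands immediately to the right of $eZ_1\cdots Z_{i-1}$. For $j>i$ this product vanishes. For $j<i$, moving $\sigma_{ij}$ to the left replaces $Z_j$ by $Z_i$, and $\mu_{ij}$ commutes with $Z_{i+1},\dots,Z_n$. These terms contribute $\hbar\sum_{j<i}(\Pi_{\hat\jmath}-\Pi_{\hat\imath})\mu_{ij}\vac$, and the two contributions cancel.

\paragraph{Vacuum components.} We use a standard symbol argument for Calogero integrals, which goes back to Berezin (see \cite{OP}). Let
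\[
E_0=\langle0|L_1\cdots L_n\vac-z_1\cdots z_n\in\cD_n .
\]
Both terms commute with $\st(z^2)$, the first by the vacuum component of \eqref{Wc}. Both are homogeneous of degree $-n$ in the $w_i$, and both have leading term $\eps^n\partial_1\cdots\partial_n$.

If $E_0\neq0$, its order is less than $n$, so its principal symbol $\chi(w,\zeta)$ is homogeneous of negative degree in $w$. The equation $[\st(z^2),E_0]=0$ gives $\sum_i\zeta_i\,\partial\chi/\partial w_i=0$, so $\chi(w+t\zeta,\zeta)$ is independent of $t$. When the $\zeta_i$ are distinct, it tends to zero as $t\to\infty$. Hence $\chi=0$, a contradiction, and $E_0=0$.

\paragraph{Equality of the two sides.} The difference of the two sides of \eqref{key} satisfies \eqref{Wa}. Suppose it is nonzero, and let $E_d$ be its nonzero component of lowest weight, so that $d>0$. For $m\geq1$, the weight $d-m$ part of \eqref{Wa} with $f=Xw^m$ says that $\sq(Xw^m)E_d=0$. Over $F$ this means that all the modes $J[m]$ with $m\geq1$ annihilate $E_d$. The vacuum module is irreducible at generic level, so it has no such vector of positive weight. Thus \eqref{key} holds over $F$, and hence over $\Bbbk$.

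\end{document}
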